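\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\gpi}{\boldsymbol{\pi}}
\newcommand{\gmu}{\boldsymbol{\mu}}
\newcommand{\bsX}{\boldsymbol{X}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\et}{^{\star}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Bayes-like estimation of a determinantal kernel]{A short proof of the risk bound for the Bayes-like estimator of a determinantal kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

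\begin{abstract}
Given $n$ independent copies of a translation-invariant determinantal process on the torus, Baraud (2026) showed that a draw from a $T$-posterior estimates the square of the kernel in $\mathbb{L}_2$, at a rate governed by the modulus of continuity of the kernel at the origin. We give a short proof of this theorem, for the same estimator and under the same assumptions. It rests on an exponential moment inequality for the Hellinger loss, which follows from the inequalities of Jensen and H\"older, and on the fact that the pair intensity of the process is bounded once its active frequencies are fixed. We prove the concentration of the $T$-posterior instead of quoting it, and recover on the way the general oracle inequality used in the original paper.
\end{abstract}
\maketitle

\section{Introduction}
Let $X_1,\ldots,X_n$ be independent copies of a determinantal process on the torus $\T^d=\R^d/\Z^d$, with a kernel of the form $K(x-y)$ for some unknown function $K$. \citet{B26} built from these data a randomised estimator $\widehat K$ and bounded the $\mathbb{L}_2$-distance between $K^2$ and $\widehat K^2$. The purpose of this note is to reach this bound by a shorter route.

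\subsection{Determinantal processes on the torus}\label{sect-dpp}
Let $\cK$ be the class of the functions
\[
K(x)=\sum_{k\in\Z^d}K_k\cos(2\pi\langle k,x\rangle)\quad\text{with}\quad K_k=K_{-k}\in[0,1]\quad\text{and}\quad 0<\sum_{k\in\Z^d}K_k<+\infty.
\]
We index the real trigonometric basis $(e_k)$ by $\Z^d$: $e_0=1$ and, for each pair $\{k,-k\}$ with $k\ne0$, the functions $e_k,e_{-k}$ are $\sqrt2\cos(2\pi\langle k,\cdot\rangle)$ and $\sqrt2\sin(2\pi\langle k,\cdot\rangle)$ in some fixed order. Then $e_k^2\le2$ and $K(x-y)=\sum_kK_ke_k(x)e_k(y)$.

A random finite set $X\subset\T^d$ is determinantal with symmetric kernel $Q$ if its correlation functions are the determinants $\det(Q(x_i,x_j))_{i,j}$. We only use the second one: for bounded measurable $f$,
\begin{equation}\label{eq-pair}
\E\Big[\sum_{x,y\in X,\;x\ne y}f(x,y)\Big]=\iint f(x,y)\big[Q(x,x)Q(y,y)-Q^2(x,y)\big]\,dx\,dy.
\end{equation}
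The distribution $P_K$ of the process with kernel $K(x-y)$ is obtained in two steps \citep[Theorem~7]{HKPV}.
\begin{enumerate}
\item[(i)] Draw a set $J\subset\Z^d$, almost surely finite, by keeping each $k$ independently with probability $K_k$.
\item[(ii)] Given $J$, draw $X$ as the determinantal process with kernel $\sum_{k\in J}e_k(x)e_k(y)$. It has exactly $N=|J|$ points.
\end{enumerate}
This is also how \citet{B26} defines the model, and it is the only external result that we need. Step (ii) does not depend on $K$. It produces $\{x_1,\ldots,x_N\}$ with density $\det^2(e_k(x_i))_{k\in J,\,i\le N}$ with respect to the measure $\gmu$ which, on sets of $N$ points, is the image of $dx_1\cdots dx_N/N!$. Averaging over $J$ gives the density $p_K$ of $P_K$.

\subsection{Our approach}
There are two theorems in \citet{B26}, and we keep their numbers. Theorem~\ref{thm-1} is a general oracle inequality, quoted there from earlier work. Theorem~\ref{thm-2} is the bound on $K^2-\widehat K^2$. Its original proof starts from Theorem~\ref{thm-1}, evaluates the complexity of the prior through a series of results on critical radii of uniform, product and hierarchical priors, and ends with a lower bound on the Hellinger distance. We simplify both ends of this argument.

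First, we bound an exponential moment of the loss in terms of any set of good parameters with positive prior mass (Proposition~\ref{prop-exp}). Applied to a box, this gives the Hellinger rate on the torus at once, and no notion of complexity is needed. Applied to a ball, it gives Theorem~\ref{thm-1}.

Second, we pass from the Hellinger distance to $K^2$ by conditioning on $J$. The pair intensity is then at most $4N^2$, so that only moments of a sum of Bernoulli variables remain. This replaces the expansion over coinciding points, the correlation functions of orders three and four, and Hadamard's inequality. Moreover, we first compare the pair intensities $K^2(0)-K^2$ rather than the functions $K^2$. The original case analysis, with its optimised threshold and its separate treatment of projection kernels, then reduces to the triangle inequality.

\subsection{The literature}
The $T$-posterior and Theorem~\ref{thm-1} are due to \citet{B24} and \citet{BR26}, who build on the PAC-Bayesian methods of \citet{Cat}. Proposition~\ref{prop-exp} condenses this line of argument and is not a new principle. In particular, the separate control of the numerator and denominator of the posterior is found in \citet{B24}, and the combination of two tests that appears in our numerator is the one on which \citet{BR26} base their analysis. \citet{KA26} give a PAC-Bayesian analysis of a related but different posterior, built on a soft maximum of the tests.

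The mean and the variance of these tests were bounded in \citet[Proposition~3]{BB18}. Our Lemma~\ref{lem-test} borrows their expansion around the midpoint of two root densities and obtains smaller constants from a pointwise inequality. The upper bound on the Hellinger distance through the set $J$ goes back to \citet{B13}. From \citet{B26} we keep the estimate of the Fourier tail, which is the classical truncation inequality for characteristic functions, and the idea of applying the Cauchy--Schwarz inequality to the number of points and to a sum over pairs.

\subsection{Organisation of the paper and notation}
Section~\ref{sect-gen} contains the results that hold in any model, Section~\ref{sect-torus} those on the torus, and Section~\ref{sect-proofs} all the proofs. We write $h^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$ for the squared Hellinger distance, $\|\cdot\|$ for the norm of $\mathbb{L}_2(\T^d)$, and $\wedge,\vee$ for the minimum and the maximum. Probabilities and expectations involving an estimator refer to both the data and the randomisation.

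\section{The estimator and its performance in a general model}\label{sect-gen}
\subsection{The $T$-posterior}
In this section $\bsX=(X_1,\ldots,X_n)$ has independent coordinates in an arbitrary measurable space, and $P\et$ is the average of their distributions. The model $\{P_\theta=p_\theta\cdot\gmu,\ \theta\in\Theta\}$ is dominated by a $\sigma$-finite measure, with $p_\theta(x)$ jointly measurable, and $\gpi$ is a prior on $\Theta$. Let $\psi(u)=(u-1)/(u+1)$ and
\[
\gT(\theta,\theta')=\sum_{i=1}^n\psi\left(\sqrt{\frac{p_{\theta'}(X_i)}{p_\theta(X_i)}}\right),\qquad
\gT(\theta)=\frac{\int\gT(\theta,\theta')e^{\lambda\gT(\theta,\theta')}d\gpi(\theta')}{\int e^{\lambda\gT(\theta,\theta')}d\gpi(\theta')},
\]
where $0/0=1$, $a/0=+\infty$ for $a>0$ and $\psi(+\infty)=1$. Note that $|\gT(\theta,\theta')|\le n$ and $\gT(\theta',\theta)=-\gT(\theta,\theta')$. Given $\bsX$, the $T$-Bayes estimator $\widehat\theta$ is drawn from the probability
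\[
d\gpi_{\bsX}(\theta)\propto e^{-\lambda(1-\beta)\gT(\theta)}d\gpi(\theta).
\]
As in \citet{B26}, $\lambda=0.11$ and $\beta=0.09$. We set
\[
c=\beta\lambda/3=0.0033\qquad\text{and}\qquad H(\theta)=nh^2(P\et,P_\theta).
\]

\subsection{An exponential moment inequality}
The following result is proven in Section~\ref{pf-exp}.
\begin{prop}\label{prop-exp}
Let $G\subset\Theta$ be a measurable set with $\gpi(G)>0$ on which $H\le\eps$. Then
\[
\E\Big[e^{H(\widehat\theta)/1700}\Big]\le e^{\eps/3}I^{1+\beta}\qquad\text{where}\qquad I=\frac1{\gpi(G)}\int_\Theta e^{-cH}d\gpi\le\frac1{\gpi(G)}.
\]
\end{prop}

\subsection{The oracle inequality}
Let $\gamma=7.9\times10^{-4}$ and $\sB(\theta,r)=\{\theta'\in\Theta,\ nh^2(P_\theta,P_{\theta'})\le r\}$. The $\gpi$-complexity $r(\gpi,\theta)$ is the smallest nonnegative number such that
\begin{equation}\label{eq-doubling}
0<\gpi(\sB(\theta,2r))\le e^{\gamma r}\gpi(\sB(\theta,r))\quad\text{for all }r\ge r(\gpi,\theta).
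\end{equation}
\begin{thm}\label{thm-1}
For every $\xi>0$, with probability at least $1-e^{-\xi}$,
\[
h^2(P\et,P_{\widehat\theta})\le1700\inf_{\theta\in\Theta}\left[h^2(P\et,P_\theta)+\frac{r(\gpi,\theta)+5+\xi}n\right].
\]
The expectation of the left-hand side satisfies the same bound with $\xi=0$.
\end{thm}
The proof is given in Section~\ref{pf-1}. This theorem is not used in what follows.

\section{Estimation on the torus}\label{sect-torus}
\subsection{Estimating $P_K$}
We now take $\Theta=\cK$, with the $\sigma$-algebra generated by the Fourier coefficients, and the prior $\gpi$ of \citet{B26}. A function $L$ with distribution $\gpi$ is generated as follows. Choose an integer $D\ge1$ with probability $6/(\pi D)^2$. For each pair $\{k,-k\}$ with $|k|_\infty\le D$, including $k=0$, draw independently an angle $t_k=t_{-k}$ uniformly on $[0,\pi/2]$. Set $t_k=0$ for $|k|_\infty>D$, and $L_k=\sin^2t_k$ for all $k$.

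We denote by $\widehat K$ the corresponding $T$-Bayes estimator. For $K\in\cK$, let
\[
w(z)=\sup_{|x|_\infty\le z}|K(x)-K(0)|\quad\text{and}\quad B_n=\inf_{D\ge1}\left[w\left(\frac1{\pi D}\right)+\frac{(2D+1)^d\log n}n\right].
\]
\begin{prop}\label{prop-rate}
Let $n\ge2$, $K\in\cK$, and let $X_1,\ldots,X_n$ be i.i.d.\ with distribution $P_K$. For every $\xi>0$, with probability at least $1-e^{-\xi}$,
\begin{equation}\label{eq-rate}
h^2(P_K,P_{\widehat K})\le C\left(B_n+\frac\xi n\right)\quad\text{with}\quad C=6800.
\end{equation}
\end{prop}
The proof is given in Section~\ref{pf-rate}.

\subsection{Estimating $K^2$}
The next inequality is deterministic. It is proven in Section~\ref{pf-inv}.
\begin{prop}\label{prop-inv}
If $K,L\in\cK$ satisfy $8h^2(P_K,P_L)\le1\wedge K(0)$, then
\[
\|K^2-L^2\|^2\le18000\,\big[K(0)(1\vee K(0))\big]^2\,h^2(P_K,P_L).
\]
\end{prop}
Together, these two propositions give the main theorem of \citet{B26}.
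\begin{thm}\label{thm-2}
Let $n\ge2$, $K\in\cK$, and let $X_1,\ldots,X_n$ be i.i.d.\ with distribution $P_K$. Let $C$ be the constant in \eqref{eq-rate} and let $\xi>0$ satisfy $10C(B_n+\xi/n)<1\wedge K(0)$. With probability at least $1-e^{-\xi}$,
\begin{equation}\label{eq-main}
\|K^2-\widehat K^2\|^2\le18000\,C\,\big[K(0)(1\vee K(0))\big]^2\left(B_n+\frac\xi n\right).
\end{equation}
\end{thm}
The original statement has probability $1-2e^{-\xi}$ and leaves the constants unspecified. Nothing is lost by our choice of $C$: the proof shows that, for any value of $C$, \eqref{eq-main} holds under the stated condition on the whole event where \eqref{eq-rate} does.

Some restriction on $\xi$ is necessary. Indeed $d\gpi_{\bsX}/d\gpi\ge e^{-n}$ because $|\gT(\theta)|\le n$, while the prior mean of $\|L\|^2$ given $D$ is $3(2D+1)^d/8$. Since $\sum_DD^{-2}(2D+1)^d$ diverges, $\E[\|\widehat K\|^2]=+\infty$. As $\|\widehat K^2\|\ge\|\widehat K\|^2$, \eqref{eq-main} cannot hold with the stated probability for all $\xi>0$. For the same reason, the bound on $\E[\|K-|\widehat K|\|^2]$ displayed after Theorem~2 in \citet{B26} does not hold for this prior. The theorem itself is not affected.

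\section{Proofs}\label{sect-proofs}
The general results rely on one estimate for a single test.
\begin{lem}\label{lem-test}
For all $\theta,\theta'\in\Theta$ and $t\in[0,1/8]$,
\[
\E\Big[e^{t\gT(\theta,\theta')}\Big]\le\exp\Big[\frac t3\big(8H(\theta)-H(\theta')\big)\Big].
\]
\end{lem}
\begin{proof}
Let $\phi=\psi(\sqrt{p_{\theta'}/p_\theta})$, and let $z,y,y'$ be the square roots of the densities of $P\et,P_\theta,P_{\theta'}$ with respect to $\gmu+P\et$. Put $m=(y+y')/2$, $u=z-y$ and $v=z-y'$. Then $|\phi|\le1$, $m\phi=(u-v)/2$ and $z-m=(u+v)/2$. Consequently,
\begin{align}
|z\phi|&\le|z-m|+|m\phi|=|u|\vee|v|,\label{eq-var}\\
z^2\phi&=m^2\phi+(z-m)m\phi+(z-m)z\phi=\frac{y'^2-y^2}4+\frac{u^2-v^2}4+(z-m)z\phi.\label{eq-mean}
\end{align}
The last term is at most $u^2$. If $|v|\le|u|$, this follows from \eqref{eq-var}. If $|v|>|u|$, then $(z-m)m\phi=(u^2-v^2)/4<0$, so that $(z-m)\phi<0$ and the term is nonpositive.

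The functions $y^2,y'^2,u^2,v^2$ have integrals $1$, $1$, $2H(\theta)/n$ and $2H(\theta')/n$. Integrating \eqref{eq-mean} and the square of \eqref{eq-var} therefore gives
\[
n\int\phi\,dP\et\le\frac52H(\theta)-\frac12H(\theta')\quad\text{and}\quad n\int\phi^2dP\et\le2H(\theta)+2H(\theta').
\]
Since $e^x\le1+x+2x^2/3$ for $|x|\le1/8$, we have $e^{t\phi}\le1+t(\phi+\phi^2/12)$. By independence and $1+x\le e^x$, $\log\E[e^{t\gT(\theta,\theta')}]\le nt\int(\phi+\phi^2/12)\,dP\et$, and the result follows.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-exp}}\label{pf-exp}
Let $\widetilde\gpi=\gpi/\gpi(G)$, and let $\nu\le\widetilde\gpi$ be its restriction to $G$, which is a probability. We set $t=(1+\beta)\lambda\le1/8$ and, for $s\in\R$,
\[
W_s(\theta)=\int e^{s\gT(\theta,\theta')}d\widetilde\gpi(\theta'),\qquad\overline\gT(\theta)=\int\gT(\theta,\theta')\,d\nu(\theta').
\]
Apply Jensen's inequality to the probability $e^{\lambda\gT(\theta,\cdot)}\widetilde\gpi/W_\lambda(\theta)$, under which $\gT(\theta,\cdot)$ has mean $\gT(\theta)$, and then to $\nu$. This gives
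\begin{equation}\label{eq-key}
W_s(\theta)\ge e^{(s-\lambda)\gT(\theta)}W_\lambda(\theta)\ge e^{(s-\lambda)\gT(\theta)+\lambda\overline\gT(\theta)}.
\end{equation}
We write $\int e^{2cH}d\gpi_{\bsX}=Y/Z$ with
\[
Y=\int e^{2cH(\theta)-\lambda(1-\beta)\gT(\theta)}d\widetilde\gpi(\theta),\qquad Z=\int e^{-\lambda(1-\beta)\gT(\theta)}d\widetilde\gpi(\theta),
\]
and use \eqref{eq-key} once for each of them.

\smallskip
\noindent\emph{The numerator.} By \eqref{eq-key} with $s=\beta\lambda$, antisymmetry and Jensen's inequality,
\[
e^{-\lambda(1-\beta)\gT(\theta)}\le W_{\beta\lambda}(\theta)e^{-\lambda\overline\gT(\theta)}\le\iint e^{\beta\lambda\gT(\theta,\theta')+\lambda\gT(\theta'',\theta)}d\widetilde\gpi(\theta')\,d\nu(\theta'').
\]
Since $\beta\lambda+\lambda=t$, H\"older's inequality and Lemma~\ref{lem-test} bound the expectation of the integrand, for $\theta''\in G$, by
\[
\exp\Big[c\big(8H(\theta)-H(\theta')\big)+\frac\lambda3\big(8\eps-H(\theta)\big)\Big]\le\exp\Big[\frac\eps3-3cH(\theta)-cH(\theta')\Big],
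\]
where we used $8\lambda\le1$ and $\lambda/3\ge11c$. Hence $\E[Y]\le e^{\eps/3}I^2$.

\smallskip
\noindent\emph{The denominator.} Let $\tau=\int\gT(\theta)\,d\nu(\theta)$ and $V=\int W_t\,d\nu$. By antisymmetry, $\int\overline\gT\,d\nu=0$. Jensen's inequality and \eqref{eq-key} with $s=t$ thus give
\[
Z\ge e^{-\lambda(1-\beta)\tau}\quad\text{and}\quad V\ge e^{\beta\lambda\tau},\quad\text{so that}\quad Z^{-\beta}\le V^{1-\beta}.
\]
Besides, $\E[V]\le e^{\eps/3}I$ by Lemma~\ref{lem-test}, because $8t\le1$ and $t/3\ge c$.

\smallskip
By the concavity of $x\mapsto x^\beta$ and H\"older's inequality, we conclude that
\[
\E\Big[e^{2\beta cH(\widehat\theta)}\Big]\le\E\big[(Y/Z)^\beta\big]\le\E\big[Y^\beta V^{1-\beta}\big]\le\E[Y]^\beta\,\E[V]^{1-\beta}\le e^{\eps/3}I^{1+\beta}.
\]
Finally, $2\beta c=5.94\times10^{-4}>1/1700$.

\subsection{Proof of Theorem~\ref{thm-1}}\label{pf-1}
Fix $\theta\in\Theta$, and let $r=r(\gpi,\theta)+1$, $G=\sB(\theta,r)$ and $\ell(\theta')=nh^2(P_\theta,P_{\theta'})$. By the triangle inequality, $\ell/2-H(\theta)\le H\le2\ell+2H(\theta)$, so we may take $\eps=2r+2H(\theta)$. By \eqref{eq-doubling}, $\gpi(G)>0$ and $\gpi(\ell\le2^jr)\le e^{\gamma(2^j-1)r}\gpi(G)$ for every integer $j\ge0$. Hence $\gpi(\ell\le s)\le e^{2\gamma s}\gpi(G)$ for all $s\ge0$, and
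\[
e^{-cH(\theta)}I\le\int\frac{e^{-c\ell/2}}{\gpi(G)}\,d\gpi=\int_0^{+\infty}\frac c2e^{-cs/2}\,\frac{\gpi(\ell\le s)}{\gpi(G)}\,ds\le\frac c{c-4\gamma}\le24.
\]
Proposition~\ref{prop-exp} then yields $\log\E[e^{H(\widehat\theta)/1700}]\le H(\theta)+r(\gpi,\theta)+5$. We take the infimum over $\theta$ and apply Markov's inequality for the first claim and Jensen's for the second.

\subsection{Proof of Proposition~\ref{prop-rate}}\label{pf-rate}
Write $K_k=\sin^2s_k$ and $L_k=\sin^2t_k$ with $s_k,t_k\in[0,\pi/2]$. The distributions $P_K$ and $P_L$ are obtained from two products of Bernoulli distributions by the same Markov kernel, namely step (ii) of Section~\ref{sect-dpp}. Since $h^2$ cannot increase under a Markov kernel and is subadditive over products,
\begin{equation}\label{eq-upper}
h^2(P_K,P_L)\le\sum_{k\in\Z^d}\big[1-\cos(s_k-t_k)\big].
\end{equation}

Fix $D\ge1$, and set $M=(2D+1)^d$ and $w_D=w(1/(\pi D))$. Let $U$ be uniform on the cube $\{|x|_\infty\le1/(\pi D)\}$. Then $\E[\cos(2\pi\langle k,U\rangle)]=\prod_j\operatorname{sinc}(2k_j/D)$, where $\operatorname{sinc}x=(\sin x)/x$. This product is at most $1/2$ when $|k|_\infty>D$, so that
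\begin{equation}\label{eq-tail}
w_D\ge\E[K(0)-K(U)]=\sum_{k\in\Z^d}K_k\,\E\big[1-\cos(2\pi\langle k,U\rangle)\big]\ge\frac12\sum_{|k|_\infty>D}K_k.
\end{equation}

Let $G$ be the set of those $L\in\cK$ for which $|t_k-s_k|\le1/\sqrt n$ when $|k|_\infty\le D$ and $t_k=0$ otherwise. In \eqref{eq-upper}, the $M$ terms of the first kind are at most $1/(2n)$, and the others equal $1-\cos s_k\le\sin^2s_k=K_k$. By \eqref{eq-tail}, $H\le\eps=M/2+2nw_D$ on $G$.

The prior selects $D$ with probability $6/(\pi D)^2\ge2^{-M}\ge n^{-M}$. It then draws at most $M$ independent angles, and each falls in its required interval with probability at least $2/(\pi\sqrt n)\ge n^{-2}$. Thus $\gpi(G)\ge n^{-3M}$, and Proposition~\ref{prop-exp} gives
\[
\log\E\Big[e^{H(\widehat K)/1700}\Big]\le\frac M6+\frac{2nw_D}3+3(1+\beta)M\log n\le4(nw_D+M\log n).
\]
The infimum over $D$ of the right-hand side is $4nB_n$, and \eqref{eq-rate} follows from Markov's inequality.

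\subsection{Proof of Proposition~\ref{prop-inv}}\label{pf-inv}
Set $a=K(0)$, $b=L(0)$ and $\delta=\sqrt2\,h(P_K,P_L)$, so that $2\delta\le1\wedge\sqrt a$. Writing $p_K-p_L=(\sqrt{p_K}-\sqrt{p_L})(\sqrt{p_K}+\sqrt{p_L})$, we get from the Cauchy--Schwarz inequality that, for every square-integrable statistic $S$,
\begin{equation}\label{eq-cs}
\big|\E_K[S]-\E_L[S]\big|\le\delta\Big(\sqrt{\E_K[S^2]}+\sqrt{\E_L[S^2]}\Big).
\end{equation}

\noindent\emph{The number of points.} Under $P_K$, $N=|J|$ is a sum of independent Bernoulli variables, with mean $a$ and variance at most $a$. The same holds under $P_L$ with $b$. For $S=N-a$, \eqref{eq-cs} gives $|a-b|\le\delta(\sqrt a+\sqrt b+|a-b|)$. Since $\delta\le1/2$, we obtain $|\sqrt a-\sqrt b|\le2\delta\le\sqrt a$. Hence
\begin{equation}\label{eq-ab}
b\le4a\quad\text{and}\quad|a^2-b^2|=|\sqrt a-\sqrt b|(\sqrt a+\sqrt b)(a+b)\le30\,\delta a^{3/2}.
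\end{equation}

\noindent\emph{The pairs.} Let $F=(a^2-K^2)-(b^2-L^2)$ and $S=\sum_{x\ne y}F(x-y)$, where the sum runs over the $N(N-1)$ ordered pairs of distinct points of $X$. By \eqref{eq-pair}, $\E_K[S]-\E_L[S]=\|F\|^2$. Given $J$, the kernel of $X$ is at most $2N$ on the diagonal, so the Cauchy--Schwarz inequality and \eqref{eq-pair} give
\[
\E[S^2\mid J]\le N(N-1)\,\E\Big[\sum_{x\ne y}F^2(x-y)\Bigm|J\Big]\le4N^3(N-1)\|F\|^2.
\]
Conditioning on two given frequencies being in $J$ adds at most $2$ to $N$. Therefore
\[
\E_K[N^3(N-1)]=\sum_{k\ne l}K_kK_l\,\E_K[N^2\mid k,l\in J]\le a^2\,\E_K[(N+2)^2]\le a^2(a+3)^2.
\]
Thus $\sqrt{\E_K[S^2]}\le2a(a+3)\|F\|$, and similarly for $L$ with $b\le4a$. It follows from \eqref{eq-cs} that $\|F\|\le\delta a(34a+30)$. Together with \eqref{eq-ab}, this gives
\[
\|K^2-L^2\|\le|a^2-b^2|+\|F\|\le94\,\delta a(1\vee a).
\]
We conclude by squaring, since $2\times94^2\le18000$.

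\subsection{Proof of Theorem~\ref{thm-2}}
On the event where \eqref{eq-rate} holds, the condition on $\xi$ implies that $10h^2(P_K,P_{\widehat K})<1\wedge K(0)$. Proposition~\ref{prop-inv} thus applies with $L=\widehat K$, and inserting \eqref{eq-rate} in its conclusion gives \eqref{eq-main}.

\end{document}
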